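\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\large\bf The elliptic van Diejen system and an elliptic action-angle duality\\ from a finite-dimensional reduction}
\end{center}
\begin{center}
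Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Van Diejen's elliptic many-body system, with nine independent couplings and any number $n$ of particles, is derived by reduction of the space of pairs of $n\times n$ matrices. Every biquadratic polynomial defines a Poisson bracket on the invariant functions of such a pair, and a rank condition selects a reduced phase space of dimension $2n$. The commuting Hamiltonians descend from ratios of determinants. The eigenvalues of the two matrices are the position variables of two Darboux charts. For Hermitian matrices both charts are global, and this gives an elliptic many-body system in action-angle duality with itself. The duality map also relates two van Diejen Hamiltonians whose couplings differ by an element of the Weyl group of $E_8$.
\end{abstract}

\tableofcontents

\section{Introduction}

Two integrable many-body systems are in action-angle duality if a global symplectomorphism turns the particle positions of each into action variables of the other. Ruijsenaars constructed such pairs among the Calogero--Moser systems and their relativistic deformations \cite{R88}. Reduction explains many of them. One starts from a larger phase space with two commuting families of invariant functions, and describes the reduced space in two ways, each adapted to one family. The prototype is the construction of Kazhdan, Kostant and Sternberg \cite{KKS}, in which two matrices satisfy a rank one commutation relation. See \cite{FR,FGNR,FK} for its relativistic versions.

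Feh\'er and Marshall \cite{FM} carried out this programme globally for a three-parameter dual pair related to the root system $\mathrm{BC}_n$. They singled out as the main open problem a reduction treatment of van Diejen's five-parameter trigonometric system. Chalykh and Ryan \cite{CR} gave such a treatment in the holomorphic setting, for generic couplings, using a character variety of the four-punctured sphere.

Above these systems stands van Diejen's elliptic system with nine couplings \cite{vD}. Its integrability is known \cite{KH,Ra2}, and Chalykh found a Lax matrix for it \cite{Ch}. For one particle it has been related to Sklyanin's algebra, see \cite{MZ}. To our knowledge, no finite-dimensional reduction has been found that produces it for general $n$. The reductions known for the elliptic Ruijsenaars--Schneider system start from infinite-dimensional spaces \cite{AFM,AHP}. Self-dual systems at the elliptic level have been sought since \cite{FGNR,BMMM}.

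The aim of this paper is to derive the nine-coupling system, together with a self-dual elliptic system, from one reduction of a space of two matrices.

Let us first display the two systems. We write $\theta_1,\dots,\theta_4$ for the Jacobi theta functions of modulus $\tau$, and $[u]=\theta_1(u)$, so that
\[
[u+1]=-[u],\qquad [u+\tau]=-e^{-\pi\ri\tau-2\pi\ri u}[u].
\]
We abbreviate $[a+b][a-b]$ by $[a\pm b]$. The Darboux coordinates are $\xi_j,p_j$. The pair interaction has coupling $2s$ and is given by
\begin{equation}\label{f}
f(u)=\frac{[u\pm2s]}{[u]^2},\qquad
f_j=\prod_{k\ne j}f(\xi_j+\xi_k)^{1/2}f(\xi_j-\xi_k)^{1/2}.
\end{equation}
The other eight couplings enter through $W(u)=\prod_{i=1}^8[u+\gamma_i]$. With $(\omega_1,\dots,\omega_4)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$, van Diejen's Hamiltonian is
\begin{equation}\label{H}
H_\gamma=\sum_{j=1}^n\frac{e^{p_j}W(-\xi_j)+e^{-p_j}W(\xi_j)}{[2\xi_j]^2}\,f_j
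-\frac1{2[2s]^2}\sum_{\nu=1}^4\ \prod_{i=1}^8\theta_\nu(\gamma_i)\prod_{j=1}^nf(\xi_j+\omega_\nu).
\end{equation}
The canonical shift of $p_j$ by $\frac12\log(W(\xi_j)/W(-\xi_j))$ gives the usual form with $\cosh p_j$.

The second system depends on $\tau$, $s$ and one more parameter $c$. Put
\begin{equation}\label{D}
D(\eta;\xi,p)=\sum_{\varepsilon\in\{\pm1\}^n}e^{\varepsilon\cdot p/2}
\prod_{j=1}^n[\varepsilon_j\xi_j-c\pm\eta]\prod_{j<k}f(\varepsilon_j\xi_j+\varepsilon_k\xi_k)^{1/2}.
\end{equation}
Its Hamiltonians are the ratios $D(\eta)/D(\eta')$. They are the functions of the zeros $\pm\eta_1,\dots,\pm\eta_n$ of $D$. The two systems live on the same reduced space when $4c=\sum_i\gamma_i$.

Several ingredients have predecessors. Up to gauge, $D$ is the classical symbol of difference operators used by Rains. His interpolation kernel and the associated Fourier transformation \cite{Ra1,Ra2} are the quantum counterpart of our duality map. The $E_8$ symmetry of the spectrum of the quantum one-particle problem is due to Ruijsenaars \cite{R15}. Rank conditions like ours describe Hilbert schemes of noncommutative planes and quadrics \cite{NS,DM}, and the relevance of such schemes to van Diejen's system is suggested by \cite{Ra3,Ra2}. Linear families of compatible elliptic brackets occur in \cite{OW,HP}. The biquadratic curve of a $4\times4$ matrix goes back to Baxter and Krichever \cite{Kr}. Our proofs do not use the results of these papers.

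The paper is organized as follows. Section 2 introduces the brackets, the constraint and the unreduced commuting Hamiltonians. In Section 3 we solve the constraint and obtain Darboux coordinates. Our first main result is Theorem \ref{thm:vD} in Section 4. It derives $H_\gamma$, together with a complete set of commuting integrals, by reduction. Our second main result is Theorem \ref{thm:real} in Section 5. It describes a real reduced phase space globally and shows that the system (\ref{D}) is self-dual on it. Section 6 discusses the scope of the results. The potential term of (\ref{H}) is identified in the appendix.

\section{Preparations}

Until Section 5 all spaces are complex and all functions are holomorphic, possibly only locally defined. The reduction is meant in the Poisson sense. We pass to invariant functions, and then restrict to a constraint surface that their flows preserve.

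\subsection{The master system}

Let $V=\C^n$. The master phase space is $\cM=\End(V)^2$, on which $\mathrm{GL}(V)$ acts by simultaneous conjugation. For a function $F(X,Y)$ write $dF=\tr(F_X\,dX+F_Y\,dY)$. If $F$ is invariant, then $[X,F_X]+[Y,F_Y]=0$. Set
\[
S_0(F)=F_X,\qquad S_1(F)=\tfrac12(XF_X+F_XX),\qquad S_2(F)=XF_XX,
\]
and define $T_0,T_1,T_2$ in the same way from $Y$ and $F_Y$. With a biquadratic polynomial $P(x,y)=\sum_{a,b=0}^2p_{ab}x^ay^b$ we associate the bracket
\begin{equation}\label{br}
\{F,G\}_P=\sum_{a,b=0}^2p_{ab}\tr\bigl(S_a(F)T_b(G)-S_a(G)T_b(F)\bigr).
\end{equation}
It is linear in $P$, and for $n=1$ it reads $\{x,y\}=P(x,y)$.

We need a covariant form of (\ref{br}). Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For invariant $F$ define operators on $\C^2\otimes V$ by
\begin{align*}
M_F&=\binom1X F_X\,(-X,\ 1)=1\otimes N_F+\sum_i\sigma_i\otimes S^i_F,\\
M'_F&=\binom1Y F_Y\,(-Y,\ 1)=-1\otimes N_F+\sum_i\sigma_i\otimes T^i_F,
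\end{align*}
where $N_F=\frac12[X,F_X]$. The operator $M_F$ kills the graph of $X$ and has its image in that graph. Hence $M_FM_G=0$, and likewise $M'_FM'_G=0$.

Define quadratic polynomials $n_i$ by $\binom1x(-x,1)=\sum_in_i(x)\sigma_i$, and write $P=\sum p^{ij}n_i(x)n_j(y)$. Then
\[
\{F,G\}_P=\sum_{i,j}p^{ij}\tr(S^i_FT^j_G-S^i_GT^j_F).
\]
An operator $A$ on $\C^2\otimes V$ moves the graph of $X$ by $\dot X=(-X,1)A\binom1X$. This changes $G$ at the rate $\tr(M_GA)$. Therefore the vector field $\{F,\cdot\}_P$ moves the graph of $X$ by $-\frac12A_F$ and the graph of $Y$ by $\frac12B_F$, where
\begin{equation}\label{AB}
A_F=\sum p^{ij}\sigma_i\otimes T^j_F,\qquad B_F=\sum p^{ij}\sigma_j\otimes S^i_F.
\end{equation}
These formulae are covariant under independent M\"obius transformations of $X$ and $Y$, which act on $(p^{ij})$ through $\mathrm{SO}_3\times\mathrm{SO}_3$.

\begin{lemma}\label{lem:jac}
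For every $P$, formula (\ref{br}) is a Poisson bracket on invariant functions.
\end{lemma}

\begin{proof}
By covariance and continuity we may take $p^{ij}=k_i\delta_{ij}$. The bivector is the image of a constant tensor under a Lie algebra action. So the Jacobiator of invariant functions $F_1,F_2,F_3$ is a constant multiple of
\begin{equation}\label{jac}
\sum_{\rm cyc}\tr(M_1[A_2,A_3])+\sum_{\rm cyc}\tr(M'_1[B_2,B_3]).
\end{equation}
The $\sigma_l$-component of $M'_2M'_3=0$ is $\ri\sum_{i,j}\epsilon_{ijl}T^i_2T^j_3=N_2T^l_3+T^l_2N_3$. Put $\langle a,b,d\rangle=\tr(a[b,d])$, and $k'_l=k_ik_j$ for $\{i,j,l\}=\{1,2,3\}$. Then
\[
\tfrac12\tr(M_1[A_2,A_3])=\sum_lk_l^2\langle N_1,T^l_2,T^l_3\rangle
+\sum_lk'_l\bigl(\langle S^l_1,N_2,T^l_3\rangle+\langle S^l_1,T^l_2,N_3\rangle\bigr).
\]
The second term of (\ref{jac}) arises from the first by $S\leftrightarrow T$, $N\mapsto-N$.

After cyclic summation, the coefficient of $k_l'$ is the sum over all six arrangements of the letters $S^l,N,T^l$. It is symmetric in $S,T$ and odd in $N$, so it cancels in (\ref{jac}).

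For the coefficient of $k_l^2$, put $e_\pm=\frac12(1\pm\sigma_l)$. We have $\sum_\pm\tr(e_\pm M'_1e_\pm M'_2e_\pm M'_3)=0$, since every term of the expansion contains two adjacent factors $M'$. This gives
\[
\sum_{\rm cyc}\langle N_1,T^l_2,T^l_3\rangle=-\langle N_1,N_2,N_3\rangle .
\]
The right side is odd in $N$, so this coefficient cancels as well.
\end{proof}

\subsection{Constraints and commuting Hamiltonians}

Let $\E=\C^2\otimes\C^2$. Inside $\E\otimes V$ consider two subspaces of dimension $2n$. The subspace $K_X$ is the graph of $X$ in the first factor $\C^2$, tensored with the second factor. The subspace $K'_Y$ is the graph of $Y$ in the second factor, tensored with the first. They come with embeddings $\Phi_X,\Phi'_Y\colon\C^2\otimes V\to\E\otimes V$. For $g\in\mathrm{GL}(\E)$ put
\[
\Delta_g(X,Y)=\det(\Phi_X\mid g\Phi'_Y).
\]
This is an invariant polynomial. For $n=1$ it is a biquadratic, which we denote by $P_g(x,y)$.

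\begin{proposition}\label{prop:cas}
The flows of invariant functions under $\{\,,\}_{P_g}$ preserve $\dim(K_X\cap gK'_Y)$. Moreover,
\begin{equation}\label{mod}
\{F,\log\Delta_g\}_{P_g}=m_{P_g}(F),
\end{equation}
where $m_P$ is a first-order differential expression that depends linearly on $P$ and does not otherwise depend on $g$.
\end{proposition}

\begin{proof}
Rescaling $g$, assume $\det g=1$. Identify $\E$ with $2\times2$ matrices, so that for traceless $\sigma$ the operators $\sigma\otimes1$ and $1\otimes\sigma$ are left multiplication by $\sigma$ and right multiplication by $-\sigma$. Let $\top$ be the adjoint for the quadratic form $\det$. Put $\Gamma=gg^\top$, $\rho_1(\sigma)=\sigma\otimes1$ and $\rho_2(\sigma)=g(1\otimes\sigma)g^{-1}$. Let $p^{ij}$ be the coefficients of $P_g$. We claim that, up to a universal constant factor in $p^{ij}$,
\begin{equation}\label{key}
\Gamma\rho_1(\sigma_i)-\rho_1(\sigma_i)\Gamma^{-1}=\sum_jp^{ij}\rho_2(\sigma_j),\qquad
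\rho_2(\sigma_j)\Gamma-\Gamma^{-1}\rho_2(\sigma_j)=\sum_ip^{ij}\rho_1(\sigma_i).
\end{equation}
These identities are polynomial in $g$ and covariant under $\mathrm{SO}(\E)\times\mathrm{SO}(\E)$. So it suffices to check them for $g=\diag(g_0,\dots,g_3)$ in the orthogonal basis $\sigma_0=1,\sigma_1,\sigma_2,\sigma_3$.

Let $(i,j,l)$ be cyclic and put $k_i=g_jg_l-g_0g_i$. For $n=1$ the Pl\"ucker vectors of $K_x$ and $K'_y$ are constant multiples of
\[
\sum_in_i(x)(\sigma_0\wedge\sigma_i-\ri\sigma_j\wedge\sigma_l),\qquad
\sum_in_i(y)(\sigma_0\wedge\sigma_i+\ri\sigma_j\wedge\sigma_l).
\]
Hence $P_g$ is a universal multiple of $\sum_ik_in_i(x)n_i(y)$. Both $\sigma_i\otimes1$ and $1\otimes\sigma_i$ exchange, up to factors, $\sigma_0$ with $\sigma_i$ and $\sigma_j$ with $\sigma_l$. They are opposite on the first pair and equal on the second. Since $g_0g_ig_jg_l=1$, it follows that
\[
g(\sigma_i\otimes1)g-g^{-1}(\sigma_i\otimes1)g^{-1}=k_i(1\otimes\sigma_i),
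\]
and the same holds with the two tensor factors exchanged. This is (\ref{key}).

Now fix $F$, drop it from the notation, and put
\[
Z=\tfrac12\bigl(\rho_2(B)-\rho_1(A)+(\Gamma-\Gamma^{-1})\otimes N\bigr).
\]
By (\ref{AB}) and (\ref{key}),
\begin{align*}
Z+\tfrac12\rho_1(A)&=\tfrac12\bigl(\Gamma\rho_1(M)-\rho_1(M)\Gamma^{-1}\bigr),\\
Z-\tfrac12\rho_2(B)&=\tfrac12\bigl(\Gamma^{-1}\rho_2(M')-\rho_2(M')\Gamma\bigr).
\end{align*}
The operator $\rho_1(M)$ kills $K_X$ and has its image in $K_X$. So the first right side preserves $K_X$. Similarly, the second preserves $gK'_Y$. Thus along the flow both subspaces are carried by the same linear equation $\dot w=Zw$, which proves the first assertion.

The traces of the two right sides on these subspaces are $-\frac12\tr(\rho_1(M)\Gamma^{-1})$ and $-\frac12\tr(\rho_2(M')\Gamma)$. They vanish, because $\tr N=0$ and a product of a skew-adjoint and a self-adjoint operator is traceless. Also $\tr Z=0$. Hence $\Delta_g$ changes only through the normalization of the embeddings $\Phi_X$ and $\Phi'_Y$. In terms of $n\times n$ blocks,
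\[
\{F,\log\Delta_g\}_{P_g}=\tr(A_{11}+A_{12}X)-\tr(B_{11}+B_{12}Y).
\]
This is linear in $P_g$ and has no other dependence on $g$.
\end{proof}

The next statement is a variant of the usual argument for a pencil of Poisson brackets.

\begin{corollary}\label{cor:comm}
Suppose that $P_{g(\lambda)}=P+\lambda\tilde P$ for small $\lambda$. Then the functions $\Delta_{g(\lambda)}/\Delta_{g(0)}$ are in involution with respect to $\{\,,\}_P$.
\end{corollary}

\begin{proof}
Put $h_\lambda=\log\Delta_{g(\lambda)}$, and label brackets and the expressions $m$ by $\lambda$. Both are affine in $\lambda$. Since $m_\mu(h_\mu)=0$, we have $m_\lambda(h_\mu)=(1-\lambda/\mu)m_0(h_\mu)$. For distinct nonzero $\lambda,\mu$, equation (\ref{mod}) gives
\[
\{h_\lambda,h_\mu\}_0=\frac{\mu\{h_\lambda,h_\mu\}_\lambda-\lambda\{h_\lambda,h_\mu\}_\mu}{\mu-\lambda}
=m_0(h_\lambda)-m_0(h_\mu).
\]
Together with $\{h_\lambda,h_0\}_0=m_0(h_\lambda)$ this yields $\{h_\lambda-h_0,h_\mu-h_0\}_0=0$.
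\end{proof}

\begin{remark}
Let $w_{00},\dots,w_{11}$ be the coordinates on $\E$. If $g$ replaces $w_{11}$ by $w_{11}+\nu w_{00}$, then $P_g$ is constant and $K_X\cap gK'_Y\simeq\ker([X,Y]-\nu)$. If $g$ multiplies $w_{11}$ by $t$, then $P_g$ is a multiple of $xy$ and the intersection is $\ker(XY-tYX)$. So the requirement that the intersection have dimension $n-1$ contains the rank one constraints of the Calogero--Moser and Ruijsenaars--Schneider systems.
\end{remark}

\subsection{The elliptic constraint}

Let $v_0(u)=\theta_3(2u|2\tau)$, $v_1(u)=\theta_2(2u|2\tau)$ and $x(u)=v_1(u)/v_0(u)$. The function $x$ is even and elliptic of order two, and
\begin{equation}\label{add}
[u\pm w]=v_0(u)v_0(w)\bigl(x(w)-x(u)\bigr).
\end{equation}
Throughout we assume
\begin{equation}\label{ass}
[2c]\,[2s]\,[2c\pm2s]\ne0.
\end{equation}
From now on the bracket is that of the symmetric biquadratic $P$ defined by
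\begin{equation}\label{P}
P(x(\xi),x(\eta))=\frac{[0]'}{[2c]}\,\frac{[c+\xi\pm\eta][c-\xi\pm\eta]}{v_0(\xi)^2v_0(\eta)^2}.
\end{equation}
The curve $P=0$ is parametrized by $(x(u),x(u+c))$.

Let $\Theta_a$ be the span of $v_0(u+a)$ and $v_1(u+a)$, as functions of $u$. If $[2a-2b]\ne0$, then $(x(u+a),x(u+b))$ traces an irreducible curve of bidegree $(2,2)$, which lies on no curve of bidegree $(k,1)$. Therefore multiplication
\begin{equation}\label{mult}
\mathrm{Sym}^k\Theta_a\otimes\Theta_b\longrightarrow\{\text{theta functions of order }2k+2\text{ with the appropriate multipliers}\}
\end{equation}
is injective, and so bijective by dimension.

For $[2c\pm2r]\ne0$ we thus have two factorizations $\E_r=\Theta_0\otimes\Theta_{c+r}=\Theta_r\otimes\Theta_c$ of one space of theta functions of order four. Identify $\E$ with $\E_r$ through the first, and let $g_r$ be the transition from the second. We choose the bases so that
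\begin{equation}\label{K}
\begin{aligned}
K_X&=\{(v_1(u)-v_0(u)X)\phi(u):\ \phi\in\Theta_{c+r}\otimes V\},\\
g_rK'_Y&=\{(v_1(u+c)-v_0(u+c)Y)\psi(u):\ \psi\in\Theta_r\otimes V\}.
\end{aligned}
\end{equation}
For $n=1$, evaluation at $u=\pm\xi$ shows that $P_{g_r}$ is a nonzero multiple of $P$ whenever $[2r]\ne0$. Our constraint surface is
\begin{equation}\label{M0}
\cM_0=\{(X,Y)\in\cM:\ \dim(K_X\cap g_sK'_Y)=n-1\}.
\end{equation}
By Proposition \ref{prop:cas}, the bracket descends to $\cM_0/\mathrm{GL}(V)$.

The substitution $u\mapsto-u-c$ maps $\E_r$ to $\E_{-r}$. It takes the two subspaces (\ref{K}) of $(X,Y)$ to the two subspaces of $(Y,X)$, in reverse order. So the exchange
\begin{equation}\label{swap}
(X,Y)\mapsto(Y,X)
\end{equation}
maps the constraint surface of $s$ to that of $-s$. It reverses the sign of the bracket, because $P$ is symmetric.

\section{Solution of the constraints}

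Call $\xi\in\C^n$ \emph{regular} if, for all $j,k$ and all signs $\varepsilon,\varepsilon'$,
\[
v_0(\xi_j)\,v_0(\xi_j+\varepsilon c)\,[2\xi_j]\ne0,\qquad[\varepsilon\xi_j+\varepsilon'\xi_k+2s]\ne0.
\]
We do not assume the $x(\xi_j)$ to be distinct. Introduce the diagonal matrices $y^\pm=\diag(x(\xi_j\pm c))$ and $\delta=y^--y^+$. By (\ref{add}),
\[
\delta_j=\frac{[2\xi_j][2c]}{v_0(\xi_j+c)v_0(\xi_j-c)}\ne0.
\]
We also need the Cauchy matrix
\begin{equation}\label{C}
\cC_{jk}=\frac{[2s]}{[2c]\,[\xi_j+\xi_k]\,[\xi_j-\xi_k+2s]}.
\end{equation}
Call $(X,Y)$ \emph{nonsingular} if it has no common left or right eigenvector whose pair of eigenvalues lies on the curve $P=0$. This is an open condition.

\begin{proposition}\label{prop:sol}
Let $X=\diag(x(\xi_j))$ with $\xi$ regular. Then $(X,Y)$ is a nonsingular point of $\cM_0$ if and only if the $x(\xi_j)$ are distinct and
\begin{equation}\label{Y}
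Y=y^--(\delta^{-1}+\Lambda)^{-1},
\end{equation}
where $\Lambda$ is obtained from $\cC$ by left and right multiplication with invertible diagonal matrices, and $\delta^{-1}+\Lambda$ is invertible.
\end{proposition}

\begin{proof}
We use indices $a=(j,\varepsilon)$, with $\xi_a=\varepsilon\xi_j$ and $\bar a=(j,-\varepsilon)$. Let $\ell_a\in V^*$ be the $j$th row of $v_0(\xi_a+c)(y^\varepsilon-Y)$. The subspace $K_X$ consists of the functions whose $j$th component vanishes at $\pm\xi_j$ for every $j$. So the intersection in (\ref{M0}) is isomorphic to
\[
\mathcal S=\{\psi\in\Theta_s\otimes V:\ \ell_a\psi(\xi_a)=0\text{ for all }a\}.
\]

Let $(X,Y)\in\cM_0$ be nonsingular. We first show that a nonzero $\psi\in\mathcal S$ has no zeros. Otherwise $\psi(u)=[u-u_0][u+u_0+2s]\psi_*$ with $0\ne\psi_*\in V$. By regularity, at most one of the points $u_0$ and $-u_0-2s$ occurs among the $\xi_a$ modulo periods. We may suppose that the second does not.

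If $x(\xi_j)\ne x(u_0)$, then both $\ell_{(j,\pm)}$ kill $\psi_*$, and so the $j$th components of $\psi_*$ and $Y\psi_*$ vanish. For the other $j$, the condition at $-u_0$ says $(Y\psi_*)_j=x(c-u_0)\psi_{*j}$. Thus $\psi_*$ is a common eigenvector with eigenvalues $(x(-u_0),x(-u_0+c))$. This is a contradiction.

Evaluation is therefore a pencil of maps $\mathcal S\to V$, of size $n\times(n-1)$, that is injective at every point of the projective line. By Kronecker's classification of pencils \cite{Ga}, we can identify $V$ with the binary forms of degree $n-1$ in $(v_0(w),v_1(w))$, in such a way that $\mathcal S(u)$ consists of the forms vanishing at $w=u+s$. Hence
\begin{equation}\label{alpha}
\ell_a=\alpha_a\cdot(\text{evaluation at }w=\xi_a+s).
\end{equation}
If $\alpha_a=0$, we get a common left eigenvector on the curve. The same happens if $x(\xi_j)=x(\xi_k)$ with $j\ne k$, since two rows $\ell_a,\ell_b$ with $\xi_a\equiv\xi_b$ are then proportional. So neither case occurs.

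Let $Z_\pm$ be the matrix of evaluation at the points $\pm\xi_j+s$. It is invertible by regularity, and Lagrange interpolation gives
\begin{equation}\label{ZZ}
(Z_+Z_-^{-1})_{jk}=\prod_{l\ne k}\frac{[\xi_j-\xi_l+2s][\xi_j+\xi_l]}{[\xi_k+\xi_l-2s][\xi_k-\xi_l]}.
\end{equation}
This is $\cC$ up to invertible diagonal factors. By (\ref{alpha}), $y^--Y$ is invertible, so (\ref{Y}) defines a matrix $\Lambda$. It satisfies
\begin{equation}\label{dL}
-\delta\Lambda=(y^+-Y)(y^--Y)^{-1},
\end{equation}
which is $Z_+Z_-^{-1}$ up to invertible diagonal factors.

Conversely, let $Y$ have the stated form. By (\ref{ZZ}) and (\ref{dL}) we can identify $V$ with binary forms so that (\ref{alpha}) holds with nonzero $\alpha_a$. An element $\psi(w,u)$ of $\Theta_s\otimes V$ lies in $\mathcal S$ exactly when the form $\psi(u+s,u)$, of degree $n$, vanishes at $2n$ distinct points of the projective line. This means that the form is zero, so $\dim\mathcal S=2n-(n+1)=n-1$. For $n>1$ the pair $(X,Y)$ is irreducible, because $\Lambda$ has no zero entry. For $n=1$ we have $Y\ne y^\pm$. In both cases the pair is nonsingular.
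\end{proof}

Let $\cM_0^o$ be the union of the orbits of the pairs in Proposition \ref{prop:sol}. It is open in $\cM_0$. Put $\cM^o_{\rm red}=\cM_0^o/\mathrm{GL}(V)$. After a diagonal conjugation we can write
\begin{equation}\label{Lam}
\Lambda_{jk}=d_j\cC_{jk}d_k,\qquad d_j=v_0(\xi_j-c)\,w_j^{1/2},\qquad
w_j=e^{p_j}\prod_{k\ne j}\kappa_{jk}^{-1/2},\qquad
\kappa_{jk}=\frac{f(\xi_j+\xi_k)}{f(\xi_j-\xi_k)}.
\end{equation}
This defines local coordinates $(\xi,p)$ on $\cM^o_{\rm red}$. We use the same local branches of $f^{1/2}$ everywhere.

Comparing the diagonals of (\ref{ZZ}) and (\ref{dL}), we find for $a=(j,\varepsilon)$
\begin{equation}\label{mom}
-\frac{\alpha_{\bar a}}{\alpha_a}\,\Pi_a=e^{-\varepsilon p_j}f_j,\qquad
\Pi_a:=\prod_{k\ne j}\frac{[\xi_a-2s\pm\xi_k]}{[\xi_a\pm\xi_k]}.
\end{equation}

\begin{lemma}\label{lem:char}
The eigenvalues of $Y$ are $x(\eta_1),\dots,x(\eta_n)$, where $\pm\eta_k$ are the zeros of (\ref{D}).
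\end{lemma}

\begin{proof}
By (\ref{Y}), $\det(y-Y)$ equals $\det\bigl((y-y^+)+(y-y^-)\delta\Lambda\bigr)$ up to a nonzero factor independent of $y$. By Cauchy's formula, the principal minor of $\Lambda$ on a subset $I$ is
\begin{equation}\label{minor}
\prod_{j\in I}\Lambda_{jj}\prod_{j<k\in I}\kappa_{jk}.
\end{equation}
So for $y=x(\eta)$, the determinant divided by $\det(y-y^+)$ is
\begin{equation}\label{exp}
\sum_I\ \prod_{j\in I}w_jR_j(\eta)\prod_{j<k\in I}\kappa_{jk},\qquad
R_j(\eta)=\frac{[\xi_j-c\pm\eta]}{[\xi_j+c\pm\eta]}.
\end{equation}
Put $\varepsilon_j=1$ for $j\in I$ and $\varepsilon_j=-1$ otherwise. Multiplying (\ref{exp}) by the term of (\ref{D}) in which all $\varepsilon_j=-1$, we obtain $D$.
\end{proof}

\begin{theorem}\label{thm:darb}
The reduced bracket on $\cM^o_{\rm red}$ is canonical:
\[
\{\xi_j,\xi_k\}=\{p_j,p_k\}=0,\qquad\{\xi_j,p_k\}=\delta_{jk}.
\]
\end{theorem}

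\begin{proof}
Functions of $X$ alone commute, and so do functions of $Y$ alone. The eigenvalue $x_j$ of $X$ has as gradient the matrix unit $E=E_{jj}$. By (\ref{add}) and (\ref{P}),
\[
P(x_j,y)=-x'(\xi_j)\,\delta_j^{-1}(y-y_j^+)(y-y_j^-).
\]
So the field $\{\xi_j,\cdot\}$ fixes $X$ and gives
\[
\dot Y=-\frac1{2\delta_j}\bigl((Y-y^+)E(Y-y^-)+(Y-y^-)E(Y-y^+)\bigr).
\]
With $Q=y^--Y$ we have $Y-y^+=Q\Lambda\delta=\delta\Lambda Q$ and $\dot\Lambda=Q^{-1}\dot YQ^{-1}$. Thus $\dot\Lambda=\frac12(\Lambda E+E\Lambda)$, which means $\{\xi_j,p_k\}=\delta_{jk}$.

By Lemma \ref{lem:jac}, $b_{jk}=\{p_j,p_k\}$ is independent of $p$. We compute it from $\{\eta_j,\eta_k\}=0$, for generic $\xi$ and small $w_1,\dots,w_n$. Let $r_j$ be the residue of $R_j$ at $\xi_j+c$, and put $t_j=-r_jw_j$. Solving (\ref{exp}) to second order gives
\[
\eta_j=\xi_j+c+t_j+a(\xi_j)t_j^2-t_j\sum_{k\ne j}t_k\Phi_{jk}(\kappa_{jk}-1)+O(t^3).
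\]
Here $a$ is a function of one variable and, with $\zeta(u)=[u]'/[u]$,
\[
\Phi_{jk}=\frac{R_k(\xi_j+c)}{r_k}=\zeta(\xi_j-\xi_k)-\zeta(\xi_j+\xi_k+2c)+\zeta(2\xi_k)+\zeta(2c).
\]
Write $d=\xi_j-\xi_k$ and $\Sigma=\xi_j+\xi_k$. By (\ref{Lam}), $\{\log t_j,\log t_k\}=b_{jk}-(\log f)'(d)$. Therefore
\begin{equation}\label{second}
\{\eta_j,\eta_k\}=t_jt_k\bigl(b_{jk}-(\log f)'(d)+(\kappa_{jk}-1)(\Phi_{jk}-\Phi_{kj})\bigr)+O(t^3).
\end{equation}
The function $f(u)$ is a constant multiple of $\wp(u)-\wp(2s)$. The addition formula for $\zeta$ then gives
\[
\kappa_{jk}-1=\frac{\wp(\Sigma)-\wp(d)}{\wp(d)-\wp(2s)},\qquad
\Phi_{jk}-\Phi_{kj}=2\zeta(d)-\zeta(d+\Sigma)-\zeta(d-\Sigma)=\frac{\wp'(d)}{\wp(\Sigma)-\wp(d)}.
\]
Their product is $(\log f)'(d)$. So (\ref{second}) implies $b_{jk}=0$.
\end{proof}

\section{The van Diejen system as a reduced system}

Fix an auxiliary parameter $r$ such that
\[
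[2c\pm2r]\ne0,\qquad[2r+2ls]\ne0\quad(-1\le l\le n-1),
\]
and put $z=2r+2(n-1)s$. For $\Omega\in\End(\E_r)$ consider the invariant rational function
\begin{equation}\label{HO}
\cH_\Omega=\frac{d}{d\lambda}\Big|_{\lambda=0}\log\Delta_{(1+\lambda\Omega)g_r}=\tr(\mathsf P\Omega)
\end{equation}
on $\cM$. Here $\mathsf P$ is the projector onto $g_rK'_Y$ along $K_X$. Define
\begin{equation}\label{W}
\varphi_\xi(u)=[u\pm\xi][u+\xi+2c][u-\xi+2r]\in\E_r,\qquad W_\Omega(\xi)=(\Omega\varphi_\xi)(\xi).
\end{equation}

\begin{lemma}\label{lem:W}
The functions $W_\Omega$ fill the eight-dimensional space of theta functions that have the multipliers of $\prod_i[\xi+\gamma_i]$ with $\sum_i\gamma_i=4c$.
\end{lemma}

\begin{proof}
By (\ref{add}), the coordinates of $\varphi_\xi$ in $\Theta_0\otimes\Theta_{c+r}$ are, up to sign, the products $v_i(\xi)v_j(\xi+c-r)$. By (\ref{mult}) these span a complete space of theta functions of order four. So the $W_\Omega$ span the products of two such spaces. On an elliptic curve, multiplication of the sections of two line bundles of degree four is surjective \cite{Mu}. The multipliers are read off from (\ref{W}).
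\end{proof}

\begin{proposition}\label{prop:H}
The polynomial $\Delta_{g_r}$ does not vanish on $\cM_0^o$. If $W_\Omega(\xi)=\prod_i[\xi+\gamma_i]$ with $\sum_i\gamma_i=4c$, then on $\cM^o_{\rm red}$
\[
\cH_\Omega=C\,H_\gamma+{\rm const},\qquad C=\frac{[z-2s]}{[z][2r-2s][2c]}\ne0.
\]
\end{proposition}

\begin{proof}
Identify $(\E_r\otimes V)/K_X$ with $\C^{2n}$ by evaluating the $j$th component at $\pm\xi_j$. Let $\cN_\Omega\colon\Theta_r\otimes V\to\C^{2n}$ send $\psi$ to the class of $\Omega\bigl[(v_1(u+c)-v_0(u+c)Y)\psi\bigr]$. Whenever $\cN_1$ is invertible, $\Delta_{g_r}\ne0$ and
\begin{equation}\label{ratio}
\frac{\Delta_{(1+\Omega)g_r}}{\Delta_{g_r}}=\det(1+\cN_1^{-1}\cN_\Omega).
\end{equation}

As in (\ref{alpha}), we regard $\psi$ as a function $\psi(w,u)$. Then $(\cN_1\psi)_a=\alpha_a\psi(\xi_a+s,\xi_a)$. By (\ref{mult}) there is a unique $\psi_a$ with
\[
\psi_a(u+s,u)=L_a(u):=\frac{[u-\xi_a+z]}{[z]}\prod_{b\ne a}\frac{[u-\xi_b]}{[\xi_a-\xi_b]}.
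\]
Since $L_a(\xi_b)=\delta_{ab}$, the map $\cN_1$ is invertible and the $\psi_a$ form a basis.

The $j$th row of $v_1(u+c)-v_0(u+c)Y$ is $\beta_b(u)\ell_b+\beta_{\bar b}(u)\ell_{\bar b}$, where $b=(j,\varepsilon)$ and
\[
\beta_b(u)=\frac{[u+\xi_b][u-\xi_b+2c]}{[2\xi_b][2c]}.
\]
So in the basis $\psi_a$,
\begin{equation}\label{L}
\begin{gathered}
(\cN_1^{-1}\cN_\Omega)_{ba}=U_{ba}+\frac{\alpha_{\bar b}}{\alpha_b}J_{ba},\\
U_{ba}=\Omega\bigl[\beta_b\,\psi_a(\xi_b+s,\cdot)\bigr](\xi_b),\qquad
J_{ba}=\Omega\bigl[\beta_{\bar b}\,\psi_a(-\xi_b+s,\cdot)\bigr](\xi_b).
\end{gathered}
\end{equation}
The matrices $U$ and $J$ are independent of $p$.

Let $a\ne\bar b$. The function $\psi_a(-\xi_b+s,u)\in\Theta_r$ vanishes at $u=-\xi_b$, so it is a multiple of $[u+\xi_b][u-\xi_b+2r]$. As $\psi_a$ is even in $w$, its value at $u=\xi_b-2s$ is $L_a(\xi_b-2s)$. Its product with $\beta_{\bar b}$ is therefore a known multiple of $\varphi_{\xi_b}$, and we get
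\begin{equation}\label{J}
J_{ba}=-\frac{W_\Omega(\xi_b)\,L_a(\xi_b-2s)}{[2\xi_b][2c][2\xi_b-2s][2r-2s]},\qquad
J_{aa}=-C\,\frac{W_\Omega(\xi_a)\,\Pi_a}{[2\xi_a]^2}.
\end{equation}
Now $\cH_\Omega$ is the trace of (\ref{L}). By (\ref{mom}) and (\ref{J}), its $p$-dependent part is $C$ times the first sum in (\ref{H}). In the appendix we show that $\sum_aU_{aa}$ is $C$ times the second sum, up to a constant.
\end{proof}

\begin{theorem}\label{thm:vD}
Let $\gamma\in\C^8$ and $s\in\C$ satisfy (\ref{ass}) with $c=\frac14\sum_i\gamma_i$. There are invariant rational functions $\cH_1,\dots,\cH_n$ on $\cM$, in involution for the bracket (\ref{br}), (\ref{P}), with the following properties. They are regular on $\cM_0^o$. Their reductions to $\cM^o_{\rm red}$ are functionally independent. In the Darboux coordinates $(\xi,p)$, the reduction of $\cH_1$ is van Diejen's Hamiltonian (\ref{H}), up to a nonzero factor and an additive constant.
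\end{theorem}

\begin{proof}
We first check that $g\mapsto P_g$ is a submersion at $g_r$. Its derivative in the direction $\Omega g_r$ is $P_{g_r}\cH_\Omega$, computed for $n=1$. By Proposition \ref{prop:H}, this is not proportional to $P$ when $W_\Omega\ne0$. For $\Omega=1$ it equals $2P_{g_r}$. By Lemma \ref{lem:W} the derivative thus has rank nine.

Choose $\Omega$ with $W_\Omega=W$. By the submersion property there is a curve
\[
g(\lambda)=(1+\lambda\Omega+O(\lambda^2))g_r
\]
along which $P_{g(\lambda)}$ is affine in $\lambda$. Define $\cH_k$ by
\begin{equation}\label{gen}
\frac{\Delta_{g(\lambda)}(X,Y)}{\Delta_{g(0)}(X,Y)}=1+\lambda\cH_1+\lambda^2\cH_2+\cdots.
\end{equation}
These functions commute by Corollary \ref{cor:comm}. Proposition \ref{prop:H} gives their regularity and identifies $\cH_1=\cH_\Omega$.

It remains to prove independence. By (\ref{ratio}), (\ref{L}) and (\ref{mom}), the reduction of $\cH_k$ is a combination, with coefficients depending on $\xi$, of exponentials $e^{m\cdot p}$. Here $m\in\{0,\pm1\}^n$ has at most $k$ nonzero entries. The coefficient of $e^{p_1+\dots+p_k}$ is a nonzero multiple of the principal minor of $J$ on the indices $(1,-),\dots,(k,-)$. By (\ref{J}), for generic $\xi$ this block is, up to invertible diagonal factors,
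\[
\frac{[\xi_b-\xi_a-2s+z]}{[z][\xi_b-\xi_a-2s]}.
\]
By Frobenius' formula its determinant is $[z-2ks]/[z]$ times a product of nonzero factors, so it does not vanish. Take $p=T(n,n-1,\dots,1)$ and let $T\to\infty$. Then $\partial\log\cH_k/\partial p_j$ tends to $1$ for $j\le k$ and to $0$ for $j>k$. The limit matrix is invertible.
\end{proof}

Changing the signs of $\gamma_1$ and $\gamma_2$ multiplies $W(\xi)$ by a function $\chi(\xi)$ with $\chi(\xi)\chi(-\xi)=1$, and it leaves the second sum in (\ref{H}) unchanged. So it amounts to the canonical shift of $p_j$ by $\log\chi(\xi_j)$. Thus the Weyl group of $D_8$ acts on the Hamiltonians $H_\gamma$ by canonical transformations, and (\ref{ass}) is needed for only one point of the orbit of $\gamma$.

The exchange (\ref{swap}) supplies a further transformation. Let $(\eta,q)$ be the coordinates (\ref{Lam}) of the pair $(Y,X)$, formed with $-s$ in place of $s$. They are defined together with $(\xi,p)$ on a nonempty open set, for example for generic $\xi$ and small $e^{p_j}$.

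\begin{proposition}\label{prop:E8}
On the overlap of the two charts, $\sum_jd\xi_j\wedge dp_j=-\sum_jd\eta_j\wedge dq_j$, and
\begin{equation}\label{E8}
H_\gamma(\xi,p)=H_{\gamma'}(\eta,q)+{\rm const},\qquad\gamma'_i=\tfrac14\sum_l\gamma_l-\gamma_i.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion is Theorem \ref{thm:darb} for $s$ and $-s$, since (\ref{swap}) reverses the bracket.

Let $\Omega'\in\End(\E_{-r})$ correspond to $\Omega$ under $u\mapsto-u-c$. Exchanging the two subspaces replaces $\mathsf P$ by $1-\mathsf P$. So (\ref{HO}) gives $\cH_\Omega(X,Y)=n\tr\Omega-\cH_{\Omega'}(Y,X)$. The same substitution turns the function $\varphi_\eta$ of $\E_{-r}$ into the function $\varphi_{-\eta-c}$ of $\E_r$. Hence
\[
W_{\Omega'}(\eta)=W_\Omega(-\eta-c)=\prod_i[\eta+c-\gamma_i].
\]
Finally, $C$ is odd under $(r,s)\mapsto(-r,-s)$, while (\ref{H}) is even in $s$. Now apply Proposition \ref{prop:H} to both sides.
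\end{proof}

The map $\gamma\mapsto-\gamma'$ is the reflection in the root $\frac12(1,\dots,1)$ of $E_8$. Together with the Weyl group of $D_8$, which contains $-1$, it generates the Weyl group of $E_8$.

\section{The global real model and consequences}

In this section we assume
\begin{equation}\label{real}
\tau\in\ri\R_{>0},\qquad0<c<\tfrac12,\qquad s\in\ri\R,\quad0<|2s|<|\tau|.
\end{equation}
Then (\ref{ass}) holds, $P$ is real, and $f(u)=|[u+2s]|^2/[u]^2$ is bounded below on $\R$ by a positive constant. The function $x$ decreases on $[0,\frac12]$, and every $\xi\in(0,\frac12)^n$ is regular. On the interval $\mathcal I=(x(\frac12),x(0))$ define $y^\pm(x(\xi))=x(\xi\pm c)$. These functions satisfy $y^+<y^-$ and take values in $\overline{\mathcal I}$. The region between their graphs is
\[
\mathcal O=\{(x,y)\in\mathcal I\times\mathcal I:\ P(x,y)<0\},
\]
which is symmetric in $x$ and $y$.

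\subsection{Construction of the model}

The bracket (\ref{br}) is real on $\mathrm U(n)$-invariant functions of Hermitian pairs. As real master phase space we take the open set $\cM^+$ of Hermitian pairs with
\begin{equation}\label{Mplus}
\operatorname{spec}X\subset\mathcal I,\qquad y^+(X)<Y<y^-(X).
\end{equation}
Put $\cM^+_{\rm red}=(\cM^+\cap\cM_0)/\mathrm U(n)$ and
\[
M=\{0<\xi_1<\dots<\xi_n<\tfrac12\}\times\R^n,\qquad\omega=\sum_jd\xi_j\wedge dp_j.
\]

\begin{proposition}\label{prop:glob}
Let $(X,Y)\in\cM_0$ be a nonsingular Hermitian pair with $\operatorname{spec}X\subset\mathcal I$. Then $X$ has simple spectrum, the matrix $\Lambda$ in (\ref{Y}) is positive or negative definite, and $(X,Y)\in\cM^+$ exactly when $\Lambda$ is positive. Formulae (\ref{Y}) and (\ref{Lam}) identify $\cM^+_{\rm red}$ with $(M,\omega)$.
\end{proposition}

\begin{proof}
Diagonalize $X$ unitarily and apply Proposition \ref{prop:sol}. The matrix $\cC$ is Hermitian. It is positive definite, since its principal minors are positive by (\ref{minor}).

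The matrix $\Lambda_{jk}=a_j\cC_{jk}b_k$ is Hermitian too, and no entry of $\cC$ vanishes. This forces $a_j/\bar b_j$ to be a real number independent of $j$. So after a diagonal unitary conjugation $\Lambda_{jk}=\pm d_j\cC_{jk}d_k$ with $d_j>0$.

The inequalities (\ref{Mplus}) say that $0<y^--Y<\delta$, and this is equivalent to $\Lambda>0$. They also imply that the pair is nonsingular. Conversely, for $(\xi,p)\in M$ the matrix (\ref{Lam}) is positive, so $\delta^{-1}+\Lambda$ is invertible and (\ref{Y}) defines a point of $\cM^+\cap\cM_0$. The symplectic form is given by Theorem \ref{thm:darb}.
\end{proof}

\begin{theorem}\label{thm:real}
Under the assumptions (\ref{real}), the map $(X,Y)\mapsto(\bar Y,\bar X)$ induces a real-analytic diffeomorphism
\[
\cR\colon M\to M,\qquad(\xi,p)\mapsto(\eta,q),\qquad\cR^2={\rm id},\qquad\cR^*\omega=-\omega.
\]
The numbers $\pm\eta_k$ are the zeros of $D(\,\cdot\,;\xi,p)$, and the numbers $\pm\xi_j$ are the zeros of $D(\,\cdot\,;\eta,q)$. Thus $(\eta,-q)$ are global action-angle variables for the system (\ref{D}), and this system is dual to itself.
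\end{theorem}

\begin{proof}
Let $(X,Y)$ correspond to $(\xi,p)\in M$. By (\ref{Mplus}), the spectrum of $Y$ lies in $\mathcal I$. The pair $(Y,X)$ is nonsingular and satisfies the constraint with $-s$. So Proposition \ref{prop:glob} applies to it. The spectrum of $Y$ is simple, and the matrix $\hat\Lambda$ attached to $(Y,X)$ by (\ref{Y}) is definite.

We must determine the sign of $\hat\Lambda$. It depends continuously on $(\xi,p,s)$, so it is constant as $(\xi,p)$ ranges over $M$ and $s$ ranges over either of the two intervals allowed by (\ref{real}). Fix $(\xi,p)$ and let $s\to0$. Then $\Lambda$ tends to a positive diagonal matrix, so $Y$ tends to a diagonal matrix with $(x_j,y_j)\in\mathcal O$ for all $j$. Since $\mathcal O$ is symmetric, the limit satisfies the strict inequalities $y^+(Y)<X<y^-(Y)$. They persist for small $s$. Hence $\hat\Lambda>0$ everywhere, and $(Y,X)\in\cM^+$.

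Complex conjugation of (\ref{Lam}) replaces $s$ by $-s$ and keeps the coordinates. So $(\bar Y,\bar X)$ lies in $\cM^+\cap\cM_0$ and has the coordinates $(\eta,q)$. The induced map is an involution of $M$, and it is analytic because the spectra are simple. The remaining claims follow from Proposition \ref{prop:E8} and Lemma \ref{lem:char}.
\end{proof}

\subsection{Consequences for the dynamics}

Every smooth Hamiltonian $h(\eta)$ has a complete flow on $M$. It is given by
\[
\eta(t)=\eta(0),\qquad q_k(t)=q_k(0)+t\,\partial h/\partial\eta_k.
\]
The numbers $x(\xi_j(t))$ are the eigenvalues of the explicit matrix (\ref{Y}), evaluated at $(\eta,q(t))$.

For the main Hamiltonian $\tr Y=\sum_kx(\eta_k)$ all $q_k$ decrease. So $\Lambda(\eta,q(t))$ tends to zero as $t\to+\infty$, and its inverse tends to zero as $t\to-\infty$. The set of the $x(\xi_j(t))$ therefore tends to $\{x(\eta_k+c)\}$ in the first limit and to $\{x(\eta_k-c)\}$ in the second. Since $\cR$ is an involution, the same statements hold with positions and actions exchanged.

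The van Diejen Hamiltonian has a real form on the same space.

\begin{corollary}
Suppose that $\gamma_1,\dots,\gamma_8$ form four complex conjugate pairs, that $\sum_i\gamma_i=4c$, and that no $\gamma_i$ lies in $\R+\tau\mathbb Z$. Then $H_\gamma$ is a real, proper function on $M$, and its flow is complete. With $\gamma'$ as in (\ref{E8}), the identity $H_\gamma=H_{\gamma'}\circ\cR+{\rm const}$ holds on all of $M$.
\end{corollary}

\begin{proof}
The function $W$ is positive on $\R$, and $[2s]^2<0$. So the terms $\nu=1,2$ of (\ref{H}) are positive, while the terms $\nu=3,4$ are real and bounded. The $j$th term of the first sum is at least a positive constant times $f_j\cosh p_j/[2\xi_j]^2$. Hence $H_\gamma\to\infty$ when a momentum diverges, when two particles meet, or when a particle approaches $0$ or $\frac12$. The last assertion is (\ref{E8}), since both charts are global.
\end{proof}

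\section{Discussion and outlook}

One reduction has produced three commuting families: the invariants of $X$, the invariants of $Y$, and the determinant ratios (\ref{gen}). The first two are in action-angle duality. The third is van Diejen's elliptic system. Its eight external couplings specify a pencil of biquadratic curves through the curve $P=0$, and its pair coupling is the level of the constraint.

We note the limits of these results. Theorem \ref{thm:vD} is a holomorphic statement on the chart $\cM^o_{\rm red}$. Our global real model covers external couplings that come in complex conjugate pairs. The real regime with eight independent imaginary couplings is reached only through the holomorphic theorem. Also, $\cR$ is the action-angle map of the system (\ref{D}). For $H_\gamma$ it is a canonical equivalence between different couplings, and we have not constructed the action variables of $H_\gamma$.

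Several problems suggest themselves. Corollary \ref{cor:comm} holds before any constraint is imposed, so other values of $\dim(K_X\cap gK'_Y)$ should give extensions of (\ref{H}) with internal degrees of freedom. A real biquadratic without real points should lead to a compact phase space, deforming the compactified Ruijsenaars--Schneider system of \cite{FK}. It would also be interesting to quantize the bracket (\ref{br}) and to recover the kernel of \cite{Ra1} by quantum reduction.

\appendix
\section{The potential term}

We complete the proof of Proposition \ref{prop:H} by computing $\mathcal U=\sum_aU_{aa}$, defined in (\ref{L}). It is the $p$-independent part of an invariant function. Shifting $\xi_j$ by a period only multiplies $e^{p_j}$ by a function of $\xi$. So $\mathcal U$ is elliptic in each $\xi_j$. It is also symmetric, and even in each $\xi_j$.

By the formulae for $\beta_a$ and $L_a$, the function $\mathcal U$ has at most simple poles on $\xi_j\equiv\pm\xi_k$, and at most double poles on $[2\xi_j]=0$. The former are absent by symmetry. The latter have no residue, by evenness. It remains to find the leading coefficients at the half periods.

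Let $\xi_a\to\omega=\pm\omega_\nu$, where $a=(j,\pm)$. Write $2\omega\in m\tau+\mathbb Z$ with $m\in\{0,\pm1\}$. Then $[u+\omega]/[u-\omega]$ is a constant multiple of $e^{-2\pi\ri mu}$. It follows that
\[
\frac{\beta_a}{\beta_{\bar a}}\to-e^{4\pi\ri mc},\qquad
\psi(\omega+s,\cdot)=e^{-4\pi\ri m(n-1)s}\,\psi(-\omega+s,\cdot)\quad\text{for }\psi\in\Theta_r\otimes V.
\]
Comparing $U_{aa}$ with $J_{aa}$ and using (\ref{J}), we obtain
\[
U_{aa}=C\,e^{4\pi\ri m(c-(n-1)s)}\,\frac{W(\omega)\,\Pi_a|_{\xi_a=\omega}}{[2\xi_a]^2}+O\bigl((\xi_a-\omega)^{-1}\bigr).
\]
Since $\sum_i\gamma_i=4c$, the half-period relations give
\begin{gather*}
e^{4\pi\ri mc}\,W(\omega)=e^{-2\pi\ri m^2\tau}\prod_i\theta_\nu(\gamma_i),\qquad
e^{-4\pi\ri m(n-1)s}\,\Pi_a|_{\xi_a=\omega}=\prod_{k\ne j}f(\xi_k+\omega_\nu),\\
[2\xi_a]^2\sim4e^{-2\pi\ri m^2\tau}\,[0]'^{\,2}(\xi_a-\omega)^2.
\end{gather*}
So the two indices $(j,\pm)$ contribute equally, and as $\xi_j\to\omega_\nu$
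\[
\mathcal U=\frac{C\prod_i\theta_\nu(\gamma_i)\prod_{k\ne j}f(\xi_k+\omega_\nu)}{2[0]'^{\,2}(\xi_j-\omega_\nu)^2}+O(1).
\]
On the other hand,
\[
f(\xi_j+\omega_\nu)=-\frac{[2s]^2}{[0]'^{\,2}(\xi_j-\omega_\nu)^2}+O(1).
\]
Hence the function
\[
\mathcal U+\frac C{2[2s]^2}\sum_{\nu=1}^4\ \prod_i\theta_\nu(\gamma_i)\prod_jf(\xi_j+\omega_\nu)
\]
is elliptic and without poles in every variable. It is therefore constant, as required.

\end{document}
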